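\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Robust P-Values for Clauser-Horne Experiments with Overlapping Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Memory-robust analyses of Clauser-Horne (CH) experiments assume that each trial is over before the next settings are chosen. Space-like separation does not imply this, and it fails when the clock period is shorter than the detection latency. We remove the assumption. An outcome may depend on every setting at its own station, past or future, and on every earlier setting at the other station. We prove that Eberhard's statistic $J$, summed over $m$ relevant events, still satisfies $P(J\ge J_0,\ m\le m_0)\le\exp(-J_0^2/10m_0)$. The bound depends neither on the amount of overlap nor on the number of empty trials. Some loss is unavoidable: the usual binomial p-value is invalid as soon as one station can look one setting ahead, and the constant $10$ cannot be lowered below $4$. A bound of the same form is proved for every Bell inequality with independent settings, for any number of stations.
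\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Bell test \cite{bell} rejects local hidden variable theories by showing that the observed data would be very unlikely under any of them. Such a theory need not treat successive trials independently. This is the memory loophole, and Barrett \emph{et al.} \cite{barrett} and Gill \cite{gill} showed how to close it.

Photon experiments use inequalities of the Clauser-Horne (CH) type \cite{ch,eberhard}, and most of their trials contain no detection. Bierhorst \cite{bierhorst} proved that these trials can be disregarded: over $m$ relevant events, Eberhard's statistic $J$ is dominated by a sum of $m$ fair $\pm1$ steps, whatever memory is present. He also gave a backward recursion for the exact p-values of non-binary statistics. Related methods achieve the optimal rate of evidence \cite{zhang}, give nearly exact p-values for all Bell inequalities \cite{elkouss}, and allow for imperfect setting generators \cite{kofler}. Analyses of this kind were used in the loophole-free experiments \cite{giustina,shalm}.

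All of these arguments condition on the earlier outcomes and then treat the next settings as fresh. They therefore require each outcome to be fixed before the next settings are drawn. This is an additional restriction on the experiment, since it limits the trial rate to the inverse of the time between choosing a setting and recording an outcome. With a latency of 100~ns and a clock period of 1~ns, a hundred later settings reach a station before the current outcome is recorded. At a separation of 100~m, every trial of such an experiment could still be properly space-like separated.

We know of two existing ways to treat overlap. If an outcome can be influenced by at most $w$ later settings, the trials can be split into $w+1$ interleaved sequences, as is customary for partly dependent variables \cite{janson}. This divides the logarithm of the p-value by $w+1$ and cancels the benefit of the faster clock.

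The second way applies when no information at all passes between the stations during the run. This is the simultaneous measurement loophole of \cite{barrett}, where it was conjectured that large fluctuations remain unlikely. Rao's concentration bound for parallel repetition \cite{rao} confirms this and was applied to Bell tests in \cite{araujo}. For $n$ trials its exponent is of order $n(J/n)^3$, which is far below $J^2/m$ when detections are rare. It also does not cover a long run, in which each station learns all the earlier settings of the other. Direct product theorems that tolerate communication \cite{jainkundu} require the leakage per trial to be small, and here it is a full bit in each direction.

In this paper we allow unlimited look-ahead at each station together with unlimited memory across stations. We show that the exponent $J^2/2m$ of the sequential analysis is reduced by at most a factor of five, and that a factor of two can really be lost. For trials that do not overlap, the binomial calculation of \cite{bierhorst} remains the one to use. The improvement is that the CH test stays valid, with an exponent of the same order, without that hypothesis.

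The proof replaces the supermartingale with an induction on a box norm \cite{gowers,hatami}. Complete bipartite subgraphs have been counted before in the study of parallel repetition \cite{cai,feige}, and duplicating a station to obtain a local model is familiar from the monogamy of nonlocality \cite{terhal,masanes}. What we add is a one-trial inequality for the box norm that can be iterated while the settings are revealed in order.

Section~\ref{s:model} describes the experiment and the local theories to be excluded. Section~\ref{s:stats} gives the p-values, extends them to other Bell inequalities and to biased settings, and examines what overlap costs. The longer proofs are in the appendix.

\section{Designing an Experiment with Overlapping Trials}\label{s:model}

\subsection{Experimental Requirements}\label{s:req}

The experiment consists of $n$ trials, with $n$ fixed in advance. In trial $i$, station 1 chooses a setting $x_i\in\{a,a'\}$ and records an outcome $A_i\in\{+,0\}$. Station 2 chooses $y_i\in\{b,b'\}$ and records $B_i\in\{+,0\}$. Each station assigns its outcomes to trials using only its own data. We impose three conditions.

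First, the $2n$ settings are fair and independent, and they are independent of the hidden variable $\lambda$. We include in $\lambda$ all the randomness of the source and the detectors. Biased settings are treated in Section~\ref{s:general}.

Second, each station makes its choices in order, so that its $(i+1)$th choice lies in the causal future of its $i$th.

Third, the recording of $A_i$ lies outside the causal future of the choice of $y_i$. The same holds for $B_i$ and $x_i$.

No condition is placed on the timing of an outcome relative to the later settings of its own station.

\subsection{A Mathematical Model and the Test Statistic}

In a local theory, an outcome is a function of $\lambda$ and of the settings in its causal past. By the second and third conditions, the causal past of $A_i$ contains no $y_l$ with $l\ge i$. Every local theory of the experiment therefore has the form
\begin{equation}\label{e:causal}
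\begin{split}
A_i&=A_i(\lambda;\ x_1,\dots,x_n;\ y_1,\dots,y_{i-1}),\\
B_i&=B_i(\lambda;\ y_1,\dots,y_n;\ x_1,\dots,x_{i-1}).
\end{split}
\end{equation}
We call (\ref{e:causal}) a \emph{causal model}, and our null hypothesis is that some causal model generated the data. Dependence on other outcomes is included, because an outcome in the causal past of $A_i$ is itself a function of the listed variables. The models with two-sided memory and the collective models of \cite{barrett} are both special cases.

Following \cite{bierhorst}, we write the result of a trial as two outcomes followed by two settings, and assign it the score
\begin{equation}\label{e:score}
J_i=\begin{cases}+1&\text{for ++}ab,\\
-1&\text{for +0}ab',\ \text{0+}a'b,\ \text{or ++}a'b',\\
0&\text{otherwise.}\end{cases}
\end{equation}
Let $n_\pm$ be the number of trials with $J_i=\pm1$, and put
\begin{equation*}
J=n_+-n_-,\qquad m=n_++n_-.
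\end{equation*}
Eberhard's inequality says that if one outcome is assigned to each of $a,a',b,b'$, the scores of the four setting pairs have a nonpositive sum. It follows that $E(J)\le0$ in every causal model. However, earlier scores can now reveal $x_i$ or $y_i$, so the partial sums of the $J_i$ need not form a supermartingale.

The bound on $E(J)$ is not enough by itself. Suppose that $A_i$ were allowed to depend on all the $y_l$ with $l\ne i$, which still gives $E(J)\le 0$. Station 1 could guess $y_i$ by supposing that $b'$ is chosen an even number of times in all. With probability $1/2$, every one of its guesses is right. Let station 2 output $+$ on $b$ and $0$ on $b'$. Let station 1 output $+$ on $a'$, and output $+$ on $a$ exactly when its guess is $b$. Then half of all runs have $J=m\approx n/4$. A valid analysis must therefore use the ordering in (\ref{e:causal}).

\section{Statistical Analysis in the Presence of Look-Ahead}\label{s:stats}

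\subsection{Eberhard's Statistic}

We seek a constant $C$ such that
\begin{equation}\label{e:C}
E\exp\left(\theta J-\tfrac{C}{2}\theta^2m\right)\le1\quad\text{for all }\theta\ge0.
\end{equation}
Without overlap, $P(J_i=+1)\le P(J_i=-1)$ given the past, and $\cosh\theta\le e^{\theta^2/2}$ yields $C=1$. With a look-ahead of $w$ settings, the same argument applies to the trials in each residue class modulo $w+1$. H\"older's inequality then yields $C=w+1$. Our main result is that $C$ need not grow with $w$.

\medskip
\noindent\emph{Proposition 1.} For every $n$, every causal model, and every $\theta\ge0$,
\begin{equation}\label{e:main}
E\exp\left(\theta J-\tfrac52\theta^2m\right)\le1.
\end{equation}
Consequently, for any $J_0,m_0>0$,
\begin{equation}\label{e:tail}
P(J\ge J_0,\ m\le m_0)\le\exp\left(-\frac{J_0^2}{10m_0}\right).
\end{equation}

Inequality (\ref{e:main}) is proved in Appendices~\ref{a:induction} and \ref{a:eberhard}. Markov's inequality with $\theta=J_0/5m_0$ turns it into (\ref{e:tail}).

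For any $\theta$ chosen before the experiment, (\ref{e:main}) shows that
\begin{equation}\label{e:p}
p_\theta=\min\left\{1,\ \exp\left(-\theta J+\tfrac52\theta^2m\right)\right\}
\end{equation}
is a valid p-value, in the sense that $P(p_\theta\le z)\le z$ for all $z\in[0,1]$. The observed value of $m$ may be used, although it is random. If the quantum prediction is $J/m\approx\delta$, the choice $\theta=\delta/5$ gives $\ln(1/p_\theta)\approx m\delta^2/10$.

When no prediction is available, one can use the method of mixtures \cite{delapena}. Fix $\mu>0$ and average (\ref{e:main}) over a half-normal density for $\theta$, proportional to $e^{-5\mu\theta^2/2}$. The averaged quantity is
\begin{equation*}
2\sqrt{\frac{\mu}{m+\mu}}\;e^{J^2/10(m+\mu)}\;\Phi\!\left(\frac{J}{\sqrt{5(m+\mu)}}\right),
\end{equation*}
where $\Phi$ is the standard normal distribution function. It has expectation at most one. Hence it is valid to report $1$ when $J<0$, and otherwise the smaller of $1$ and
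\begin{equation*}
\sqrt{1+m/\mu}\;\exp\left(-\frac{J^2}{10(m+\mu)}\right).
\end{equation*}

A run may also be divided into segments by pauses, during which all pending outcomes are recorded. Given $\lambda$ and the earlier settings, each segment is again a causal model. The exponentials in (\ref{e:main}) for successive segments thus multiply to form a nonnegative supermartingale. The experimenter may then update $\theta$, or stop, at any pause.

\subsection{Other Bell Statistics and Biased Settings}\label{s:general}

Now let there be $r\ge2$ stations with finite outcome sets. Station $j$ has $k_j\ge2$ settings, drawn independently with positive probabilities $p_j(\cdot)$. In a causal model, its $i$th outcome may depend on $\lambda$, on all of its own settings, and on the first $i-1$ settings of every other station. For a tuple of settings $s=(s_1,\dots,s_r)$, define
\begin{gather*}
\kappa=\prod_jk_j,\qquad p(s)=\prod_jp_j(s_j),\\
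q(s)=\prod_j\Big[(k_j-1)!\prod_{s'\ne s_j}p_j(s')\Big].
\end{gather*}
The product $p(s)q(s)$ does not depend on $s$. An \emph{assignment} $o$ gives one outcome to each setting of each station, and $o(s)$ denotes the outcomes it produces on $s$.

\medskip
\noindent\emph{Proposition 2.} Let $\varphi$ be a real function of the settings and outcomes of a trial, with $\sum_s\varphi(s,o(s))\le0$ for every assignment $o$. Let $q_i$ and $\varphi_i$ be the values of $q$ and $\varphi$ in trial $i$. Then every causal model satisfies
\begin{equation}\label{e:general}
E\exp\left[\frac1{\kappa-1}\sum_{i=1}^n\left(q_i\varphi_i-\frac{\varphi_i^2}{8}\right)\right]\le1.
\end{equation}
The probabilities $p_j$, and with them $q$, may depend on $i$ and $\lambda$, provided that all settings are independent given $\lambda$.

\medskip
The proof is in Appendix~\ref{a:general}. We draw three consequences.

\emph{All Bell inequalities.} For fixed setting probabilities, any Bell inequality can be written as $\sum_sp(s)S(s,o(s))\le0$ for a score $S$. Since $1/q(s)$ is proportional to $p(s)$, we may take $\varphi=(\kappa-1)\theta S/q$. This gives
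\begin{equation}\label{e:allbell}
E\exp\Big(\theta\sum_iS_i-\tfrac C2\theta^2\sum_iS_i^2\Big)\le1,\quad C=\frac{\kappa-1}{4q_{\min}^2},
\end{equation}
where $q_{\min}=\min_sq(s)$. The constant does not depend on the score or on the number of outcomes. For two stations with two equiprobable settings each, $C=12$. This covers the non-binary statistic $Ch$ of \cite{bierhorst}.

\emph{The rate of evidence.} Suppose that the actual trials are independent, with a nonlocal distribution $Q$. Let $P^*$ be the local distribution closest to $Q$ in relative entropy, and let $D$ be that relative entropy. No test can accumulate evidence at an asymptotic rate above $D$ per trial, even without overlap.

The ratio $R=Q/P^*$, set to zero where $Q$ vanishes, has mean at most one under every local distribution \cite{zhang}. So $S=R-1$ is a Bell score, and $R\le1/p_{\min}$ with $p_{\min}=\min_sp(s)$. Moreover $E_QS\ge E_Q\ln R=D$, and
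\begin{equation*}
E_QS^2=E_{P^*}(RS^2)\le\frac{E_{P^*}S^2}{p_{\min}}=\frac{E_QS}{p_{\min}}.
\end{equation*}
With $\theta=p_{\min}/C$, the exponent in (\ref{e:allbell}) grows at a rate of at least $p_{\min}D/2C$ per trial. Overlap thus costs at most a constant fraction of the optimal rate, and the constant depends only on the setting probabilities.

\emph{Small biases.} In a CH experiment, suppose that the settings are independent given $\lambda$, with each probability within $\epsilon<1/2$ of $1/2$. Then $4q$ lies between $(1-2\epsilon)^2$ and $(1+2\epsilon)^2$. Taking $\varphi_i=12\theta J_i$ in (\ref{e:general}) gives
\begin{equation*}
E\exp\left\{\theta\left[(1-2\epsilon)^2n_+-(1+2\epsilon)^2n_-\right]-6\theta^2m\right\}\le1.
\end{equation*}
Evidence accumulates once $n_+/m$ exceeds $\frac12+\frac{2\epsilon}{1+4\epsilon^2}$. This is the same threshold that was shown in \cite{bierhorst} to be tight for sequential trials.

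\subsection{The Cost of Overlap}\label{s:cost}

The sequential p-value cannot be retained. The following model, which resembles the two-trial collective model of \cite{barrett}, needs a look-ahead of one setting at one station.

Take the trials in pairs. In the first trial, station 2 outputs $+$ on $b$ and $0$ on $b'$. Station 1 outputs $+$ on $a'$, and it outputs $+$ on $a$ exactly when $x_2=a$. In the second trial, both stations output $+$ if $(x_1,y_1)=(a,b)$, and both output $0$ otherwise.

Then $J_1=\pm1$ with probability $1/8$ each, and $J_2=\pm1$ with probability $1/16$ each. The product $J_1J_2$ equals $1$ when both trials have settings $ab$, and it vanishes otherwise. One pair therefore has
\begin{equation*}
E(J)=0,\qquad E(m)=\tfrac38,\qquad E(J^2)=\tfrac38+\tfrac2{16}=\tfrac12.
\end{equation*}
Over many independent pairs, $J/\sqrt m$ converges to a normal variable of variance $4/3$, whereas the binomial test assumes variance $1$. Expanding (\ref{e:C}) to second order in $\theta$ for one pair shows that $C\ge4/3$.

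Longer look-ahead does more damage, as Appendix~\ref{a:lower} shows.

\medskip
\noindent\emph{Proposition 3.} Suppose that $P(J\ge J_0,\ m\le m_0)\le\exp(-J_0^2/2Cm_0)$ for all $n$, all $J_0,m_0>0$, and all causal models. Then $C\ge2$.

\subsection{Summary of the Bounds}

Table~\ref{t:summary} collects the results for $J$. With the choice $\theta=\delta/C$, the number of relevant events needed for a given p-value is proportional to $C$. In the example of the introduction, $w=100$. Splitting the trials would require about $101$ times as many events as a sequential experiment, and Proposition~1 requires about five times as many.

\begin{table}[h]
\caption{Bounds on the smallest constant $C$ for which (\ref{e:C}) holds, by the number $w$ of later settings that can influence an outcome.}\label{t:summary}
\begin{tabular}{c|c|c|c}
Look-ahead & By splitting & This paper & Lower bound\\
\hline
$w=0$ & $1$ & -- & $1$\\
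$1\le w<\infty$ & $w+1$ & $5$ & $4/3$\\
unlimited & none & $5$ & $2$\\
\end{tabular}
\end{table}

\section{Conclusion}

A CH experiment does not have to finish one trial before it starts the next. Independent settings, chosen in order and space-like separated trial by trial, are enough to give a p-value that is exponentially small in $J^2/m$. The calculation uses only the two tallies $n_+$ and $n_-$, and it needs no bound on the number of trials in progress at once. The corresponding statement holds for every Bell inequality with independent settings.

We have not found the best constant for $J$, which lies between $2$ and $5$. Our treatment of biased settings also does not allow the bias to respond to other settings. Both questions remain open.

\appendix

\section{Reduction to a Single Trial}\label{a:induction}

We use the general notation of Section~\ref{s:general}. It suffices to prove Propositions~1 and 2 for each fixed $\lambda$, so from here on the model is deterministic.

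Let $U_1,\dots,U_r$ be independent random variables with finitely many values. Take $k_j$ copies $U_j^1,\dots,U_j^{k_j}$ of each $U_j$, all of them independent. An \emph{edge} is a tuple $e=(e_1,\dots,e_r)$ with $1\le e_j\le k_j$, so there are $\kappa$ edges. Write $U^e=(U_1^{e_1},\dots,U_r^{e_r})$. For a nonnegative function $F$, define
\begin{equation*}
\cN(F)=E\prod_eF(U^e).
\end{equation*}
This is the $\kappa$th power of a box norm of $F$. We need the generalized H\"older inequality \cite{gowers,hatami}: for nonnegative functions $F_e$,
\begin{equation}\label{e:holder}
E\prod_eF_e(U^e)\le\prod_e\cN(F_e)^{1/\kappa}.
\end{equation}
To prove it, first average over the copies of $U_1$. The result is a product $\prod_{l=1}^{k_1}\Psi_l$, where $\Psi_l$ involves only the $F_e$ with $e_1=l$. H\"older's inequality bounds its mean by $\prod_l(E\Psi_l^{k_1})^{1/k_1}$. Each $E\Psi_l^{k_1}$ has the form of the left side of (\ref{e:holder}), with functions that no longer vary with $e_1$. Repeating this for the other stations gives (\ref{e:holder}).

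Setting all but one of the $F_e$ equal to $1$, we also obtain
\begin{equation}\label{e:mean}
(EF)^\kappa\le\cN(F).
\end{equation}

Now let $U_j=(s_j,u_j)$, where $s_j$ is the setting of station $j$ in one trial and $u_j$ is independent of it. In the application, $u_j$ lists the later settings of that station. Let the outcome at station $j$ be any function of $U_j$. A function of the settings and outcomes of the trial is then a function of $(U_1,\dots,U_r)$. For any such function $T$, let $T^s$ be the function of $(u_1,\dots,u_r)$ obtained by fixing the settings at $s$. The quantity $\cN(T^s)$ is formed using copies of the $u_j$.

Call a nonnegative function $\rho$ of the settings and outcomes \emph{admissible} if
\begin{equation}\label{e:adm}
\cN(\rho^{1/\kappa}T)\le\sum_sp(s)\,\cN(T^s)
\end{equation}
for every choice of the variables $u_j$, of the outcome functions, and of $T\ge0$.

\medskip
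\noindent\emph{Claim 1.} Let $\rho_i$ be the value, in trial $i$, of a function that is admissible for the setting probabilities of that trial. Put $W=\prod_{i=1}^n\rho_i$. Then $E\,W^{1/(\kappa-1)}\le1$ in every causal model.

\medskip
\noindent\emph{Proof.} Let $U_j$ be the full list of settings of station $j$. We show by induction on $n$ that every nonnegative function $G$ of all the settings satisfies
\begin{equation}\label{e:ind}
\cN\big((GW)^{1/\kappa}\big)\le EG.
\end{equation}
For $n=0$, both sides equal the constant $G$.

For $n\ge1$, write $U_j=(s_j,u_j)$, with $s_j$ the first setting. The first outcome of station $j$ depends on no remote setting, so it is a function of $U_j$. Let $T=(G\prod_{i\ge2}\rho_i)^{1/\kappa}$. Once $s$ is fixed, trials $2,\dots,n$ form a causal model with $n-1$ trials. The induction hypothesis therefore gives $\cN(T^s)\le E(G\mid s)$. Admissibility of $\rho_1$ now yields (\ref{e:ind}).

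Finally, take $G=W^{1/(\kappa-1)}$, so that $(GW)^{1/\kappa}=G$. By (\ref{e:mean}) and (\ref{e:ind}), $(EG)^\kappa\le EG$. Since $EG$ is finite, $EG\le1$.\hfill$\Box$

\section{Proof for General Bell Statistics}\label{a:general}

We prove Proposition~2 by showing that
\begin{equation*}
\rho=\frac1{1-q(s)+q(s)e^{-\varphi}}
\end{equation*}
is admissible. Put $\tilde\rho=\rho e^{-\varphi}$, so that $(1-q)\rho+q\tilde\rho=1$. Given $T\ge0$, let $M=\rho^{1/\kappa}T$ and $K=\tilde\rho^{1/\kappa}T$.

In the expectation $\cN(M)$, condition on the settings carried by all the copies. Call this data the \emph{pattern}, and let $s(e)$ be the tuple of settings on edge $e$. The pattern is \emph{complete} if, at every station, the $k_j$ copies carry all $k_j$ settings. For each fixed $e$, the probability of a complete pattern given $s(e)=s$ is exactly $q(s)$.

For any pattern, apply (\ref{e:holder}) to the variables $u_j$ and then use the arithmetic-geometric mean inequality. This bounds the conditional mean of $\prod_eM(U^e)$ by $\kappa^{-1}\sum_e\cN(M^{s(e)})$.

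For a complete pattern we use a different bound. Here the outcomes of the copies define an assignment, and $s(e)$ runs once through all tuples of settings. The sum of $\varphi$ over the edges is therefore nonpositive, so $\prod_eM(U^e)\le\prod_eK(U^e)$. The conditional mean is then at most $\kappa^{-1}\sum_e\cN(K^{s(e)})$.

Averaging over patterns gives
\begin{equation*}
\cN(M)\le\sum_sp(s)\left[(1-q(s))\,\cN(M^s)+q(s)\,\cN(K^s)\right].
\end{equation*}
For fixed $s$, let $\rho_e$ and $\tilde\rho_e$ be the values on the edges. The arithmetic-geometric mean inequality shows that
\begin{equation*}
(1-q)\prod_e\rho_e^{1/\kappa}+q\prod_e\tilde\rho_e^{1/\kappa}\le\frac1\kappa\sum_e\left[(1-q)\rho_e+q\tilde\rho_e\right]=1.
\end{equation*}
Each square bracket in the bound on $\cN(M)$ is thus at most $\cN(T^s)$, which proves (\ref{e:adm}).

Hoeffding's lemma \cite{hoeffding} states that $\ln(1-q+qe^z)\le qz+z^2/8$ for $0\le q\le1$ and all real $z$. Hence $\ln\rho\ge q\varphi-\varphi^2/8$, and Claim~1 gives (\ref{e:general}).\hfill$\Box$

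\section{Proof for Eberhard's Statistic}\label{a:eberhard}

Here $r=2$, $\kappa=4$, and the settings are equiprobable. Choose $\xi\in[1,3/2)$ and define $\eta\in(0,1]$ by
\begin{equation}\label{e:xieta}
(2-\xi)(2-\eta)=1.
\end{equation}
Put $c=2-\xi-\eta$. Since $c=(2-\xi)+(2-\xi)^{-1}-2$, we have $0\le c<1/2$. Expanding (\ref{e:xieta}) gives
\begin{equation}\label{e:sym}
\xi\eta=1-2c\le1,\qquad\xi^2+\eta^2=2+c^2.
\end{equation}
Let $L$ equal $\xi^2$, $\eta^2$, or $1$, according as the score (\ref{e:score}) is $+1$, $-1$, or $0$.

\medskip
\noindent\emph{Claim 2.} The function $\rho=4L/(3+L)$ is admissible.

\medskip
\noindent\emph{Proof.} Write $U=(s,u)$ and $U'=(s',u')$ for the two copies of station 1. Write $V=(t,v)$ and $V'=(t',v')$ for those of station 2. Then $\cN(F)$ is the mean of
\begin{equation*}
F(U,V)\,F(U,V')\,F(U',V)\,F(U',V').
\end{equation*}
Let $\cN_{00},\cN_{01},\cN_{10},\cN_{11}$ be the conditional means of this product. The first index is $0$ for $s=s'$ and $1$ for $s\ne s'$, and the second index refers in the same way to $t$ and $t'$. The average of these four quantities is $\cN$, and the right side of (\ref{e:adm}) is $\cN_{00}(T)$.

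Put $\tilde\rho=4/(3+L)$, $M=\rho^{1/4}T$, and $K=\tilde\rho^{1/4}T$. Then $M=L^{1/4}K$. We establish three inequalities.

First, $\rho+3\tilde\rho=4$. The arithmetic-geometric mean inequality over the four edges gives
\begin{equation}\label{e:one}
\cN_{00}(M)+3\,\cN_{00}(K)\le4\,\cN_{00}(T).
\end{equation}

Second, let $H_t=E_v\big[K(U,(t,v))\,K(U',(t,v))\big]$. Conditionally on $s=s'$, the mean of $H_bH_{b'}$ is $\cN_{01}(K)$, and the mean of $(H_b^2+H_{b'}^2)/2$ is $\cN_{00}(K)$. Together with the same argument for the other station, this shows that
\begin{equation}\label{e:two}
\cN_{01}(K)\le\cN_{00}(K),\qquad\cN_{10}(K)\le\cN_{00}(K).
\end{equation}

Third, fix $V=(b,v)$ and $V'=(b',v')$. Define
\begin{equation*}
\Gamma_s=E_u\big[M((s,u),V)\,M((s,u),V')\big],
\end{equation*}
and define $\tilde\Gamma_s$ in the same way from $K$. If $\gamma_s$ is an upper bound for $[L((s,u),V)L((s,u),V')]^{1/2}$ over all $u$, then $\Gamma_s^2\le\gamma_s\tilde\Gamma_s^2$. There are two cases.

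(i) Station 2 outputs $+$ at both $V$ and $V'$. For $s=a$, the product of the two values of $L$ is $\xi^2$ or $1$. For $s=a'$, exactly one of 0+$a'b$ and ++$a'b'$ occurs, and the product is $\eta^2$. We take $(\gamma_a,\gamma_{a'})=(\xi,\eta)$.

(ii) Station 2 outputs $0$ at $V$ or at $V'$. The only value of $L$ that can exceed $1$ belongs to ++$ab$. If this occurs at $V$, then +0$ab'$ occurs at $V'$, and the product is $\xi^2\eta^2\le1$. We take $\gamma_a=\gamma_{a'}=1$.

In both cases $0<\gamma_s<3/2$ and $(2-\gamma_a)(2-\gamma_{a'})=1$. The latter is equivalent to $(3/\gamma_a-2)(3/\gamma_{a'}-2)=1$. Therefore
\begin{multline*}
\tfrac32\big(\tilde\Gamma_a^2+\tilde\Gamma_{a'}^2\big)-\big(\Gamma_a^2+\Gamma_{a'}^2\big)\\
\ge\tfrac12\sum_s\left(\frac3{\gamma_s}-2\right)\Gamma_s^2\ge\Gamma_a\Gamma_{a'}.
\end{multline*}
Averaging over $v$ and $v'$ gives
\begin{equation}\label{e:three}
2\,\cN_{01}(M)+\cN_{11}(M)\le3\,\cN_{01}(K).
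\end{equation}
The score is unchanged when the two stations are exchanged, so (\ref{e:three}) also holds with $\cN_{10}$ in place of $\cN_{01}$.

We now use the two versions of (\ref{e:three}), then (\ref{e:two}), and then (\ref{e:one}):
\begin{align*}
4\,\cN(M)&\le\cN_{00}(M)+\tfrac32\,\cN_{01}(K)+\tfrac32\,\cN_{10}(K)\\
&\le\cN_{00}(M)+3\,\cN_{00}(K)\le4\,\cN_{00}(T).
\end{align*}
This is (\ref{e:adm}).\hfill$\Box$

\medskip
On trials of score zero, $\rho=1$, which is why the final bound involves $m$ and not $n$. Write the other two values of $\rho$ as
\begin{equation*}
\frac{4\xi^2}{3+\xi^2}=e^{\alpha-\beta},\qquad\frac{4\eta^2}{3+\eta^2}=e^{-\alpha-\beta}.
\end{equation*}
As $\xi$ increases from $1$ to $3/2$, $\eta$ decreases from $1$ to $0$, and $\alpha$ takes every value in $[0,\infty)$.

\medskip
\noindent\emph{Claim 3.} $\beta\le\frac56\alpha^2$.

\medskip
\noindent\emph{Proof.} Define
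\begin{equation*}
f=1-2c,\quad g=1-\frac c4+\frac{7c^2}{16},\quad h=1-c+\frac{11c^2}8.
\end{equation*}
By (\ref{e:sym}), $(3+\xi^2)(3+\eta^2)=16g$. The two values of $\rho$ then have product $f^2/g$ and sum $2h/g$. Consequently,
\begin{equation*}
e^{2\beta}=\frac g{f^2},\qquad\cosh^2\alpha=\frac{h^2}{f^2g}.
\end{equation*}
Since $\alpha^2\ge\ln\cosh^2\alpha$, it suffices to show that $(g/f^2)^3\le(h^2/f^2g)^5$. This is equivalent to $g^4f^2\le h^5$. For $0\le c\le1/2$, we have
\begin{align*}
f&\le(1-c)^2,\\
g&\le(1-c/4)(1+c^2/2),\\
(1-c/4)^4&\le1-c+3c^2/8\le(1-c)(1+3c^2/4),\\
h&\ge(1-c)(1+11c^2/8).
\end{align*}
It follows that
\begin{equation*}
g^4f^2\le(1-c)^5(1+3c^2/4)(1+c^2/2)^4\le h^5,
\end{equation*}
as required.\hfill$\Box$

\medskip
Claims~1 and 2 give $E\exp[(\alpha J-\beta m)/3]\le1$. Given $\theta\ge0$, choose $\xi$ so that $\alpha=3\theta$. Claim~3 gives $\beta/3\le\frac52\theta^2$, and (\ref{e:main}) follows. This proves Proposition~1.

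\section{A Model That Halves the Exponent}\label{a:lower}

We prove Proposition~3. Fix a rational $\delta\in(0,1)$, and let $\ell$ be an integer for which $\ell(1+\delta)/2$ is also an integer. Let $z$ be the probability of exactly $\ell(1+\delta)/2$ heads in $\ell$ fair tosses. Then $z\le1/2$, and the standard bound on a binomial coefficient gives $z\ge e^{-\ell d}/(\ell+1)$, where
\begin{equation*}
d=\sum_{l\ge1}\frac{\delta^{2l}}{2l(2l-1)}\le\frac{\delta^2}{2(1-\delta^2)}
\end{equation*}
is the relative entropy of $(1+\delta)/2$ with respect to $1/2$.

Divide the experiment into $\lceil1/z\rceil$ groups of $\ell$ trials. Station 1 selects the first group, if there is one, in which $a$ occurs exactly $\ell(1+\delta)/2$ times. It outputs $+$ throughout that group and $0$ everywhere else. Station 2 does the same with $b$. This is a causal model, and it uses no remote settings.

The stations select the same group with probability
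\begin{equation*}
z^2\sum_{l=0}^{\lceil1/z\rceil-1}(1-z)^{2l}\ge z(1-z)^{2/z}\ge\frac z{16}.
\end{equation*}
Condition on this event. The only nonzero scores come from the settings $ab$ and $a'b'$ within the selected group, and so $J=\delta\ell$. The two strings of settings in that group are independent and uniformly shuffled, so $m$ has mean $\bar m=\ell(1+\delta^2)/2\le\ell$. By Markov's inequality, $m\le\bar m+1$ with conditional probability at least $1/(\ell+1)$.

With $J_0=\delta\ell$ and $m_0=\bar m+1$, the assumed tail bound therefore implies
\begin{equation*}
\frac{e^{-\ell d}}{16(\ell+1)^2}\le\exp\left(-\frac{\delta^2\ell^2}{C[\ell(1+\delta^2)+2]}\right).
\end{equation*}
Taking logarithms, dividing by $\ell$, and letting $\ell\to\infty$ gives
\begin{equation*}
C\ge\frac{\delta^2}{(1+\delta^2)d}\ge\frac{2(1-\delta^2)}{1+\delta^2}.
\end{equation*}
Since $\delta$ can be arbitrarily small, $C\ge2$.\hfill$\Box$

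\begin{thebibliography}{99}
\bibitem{bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{barrett} J. Barrett, D. Collins, L. Hardy, A. Kent, and S. Popescu, Phys. Rev. A \textbf{66}, 042111 (2002).
\bibitem{gill} R. D. Gill, IMS Lecture Notes--Monograph Series \textbf{42}, 133 (2003).
\bibitem{ch} J. F. Clauser and M. A. Horne, Phys. Rev. D \textbf{10}, 526 (1974).
\bibitem{eberhard} P. H. Eberhard, Phys. Rev. A \textbf{47}, R747 (1993).
\bibitem{bierhorst} P. Bierhorst, J. Phys. A \textbf{48}, 195302 (2015); arXiv:1312.2999.
\bibitem{zhang} Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A \textbf{84}, 062118 (2011).
\bibitem{elkouss} D. Elkouss and S. Wehner, npj Quantum Inf. \textbf{2}, 16026 (2016).
\bibitem{kofler} J. Kofler, M. Giustina, J.-\AA. Larsson, and M. W. Mitchell, Phys. Rev. A \textbf{93}, 032115 (2016).
\bibitem{giustina} M. Giustina \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 250401 (2015).
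\bibitem{shalm} L. K. Shalm \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 250402 (2015).
\bibitem{janson} S. Janson, Random Struct. Algorithms \textbf{24}, 234 (2004).
\bibitem{rao} A. Rao, SIAM J. Comput. \textbf{40}, 1871 (2011).
\bibitem{araujo} M. Ara\'ujo, F. Hirsch, and M. T. Quintino, Quantum \textbf{4}, 353 (2020).
\bibitem{jainkundu} R. Jain and S. Kundu, in \emph{Proc. 62nd IEEE Symposium on Foundations of Computer Science} (2021); arXiv:2106.04299.
\bibitem{gowers} W. T. Gowers, Ann. Math. \textbf{166}, 897 (2007).
\bibitem{hatami} H. Hatami, Israel J. Math. \textbf{175}, 125 (2010).
\bibitem{cai} J.-Y. Cai, A. Condon, and R. J. Lipton, Theor. Comput. Sci. \textbf{103}, 25 (1992).
\bibitem{feige} U. Feige and O. Verbitsky, Combinatorica \textbf{22}, 461 (2002).
\bibitem{terhal} B. M. Terhal, A. C. Doherty, and D. Schwab, Phys. Rev. Lett. \textbf{90}, 157903 (2003).
\bibitem{masanes} Ll. Masanes, A. Ac\'in, and N. Gisin, Phys. Rev. A \textbf{73}, 012112 (2006).
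\bibitem{delapena} V. H. de la Pe\~na, M. J. Klass, and T. L. Lai, Ann. Probab. \textbf{32}, 1902 (2004).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
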